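\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\dg}{\partial_\infty\Gamma}
\newcommand{\OO}{\mathsf O}
\newcommand{\PO}{\mathsf{PO}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\calF}{\mathcal F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cro}{\mathrm{cr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Higher rank Teichm\"uller spaces for $\OO(p,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

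\begin{abstract}
We prove that the $\Theta$-positive representations of a closed surface group in the infinite dimensional group $\OO(p,\infty)$ are Anosov and form a union of connected components of the space of representations, even for the strong operator topology. These components contain infinite dimensional families of irreducible representations. The proof gives estimates for positive representations in $\OO(p,q)$ that do not depend on $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\G$ be the fundamental group of a closed orientable surface of genus at least two. A \emph{higher rank Teichm\"uller space} is a connected component of $\Hom(\G,\mathsf G)$, with $\mathsf G$ of higher rank, all of whose points are discrete and faithful. The first examples were the Hitchin components, by work of Labourie \cite{Lab} and Fock--Goncharov \cite{FG}, and the maximal components, by work of Burger--Iozzi--Wienhard \cite{BIW}. Guichard--Wienhard \cite{GW18,GW} identified $\Theta$-positivity as the structure common to both, and found that it also exists for the groups $\PO(p,q)$. It is now known that $\Theta$-positive representations form higher rank Teichm\"uller spaces in every finite dimensional Lie group where they are defined \cite{GLW,BP,BGLPW}.

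The orthogonal groups are the only family with a positive structure whose dimension can grow while the rank stays fixed. Their limit $\OO(p,\infty)$, the group of a quadratic form of index $p$ on a separable real Hilbert space, acts on a symmetric space of infinite dimension and rank $p$. These spaces were put forward by Gromov \cite[Section 6]{Gro} and studied by Duchesne \cite{Duc}. For $p=2$ the space is Hermitian, and Duchesne--L\'ecureux--Pozzetti \cite{DLP} used bounded cohomology to define and construct maximal representations. For $p\geq3$ there is no Toledo number that could single out components, and the finite dimensional proofs use local compactness of the flag manifold and the theory of algebraic groups.

In this paper we show that higher rank Teichm\"uller spaces exist for $\OO(p,\infty)$ for every $p\geq 2$, and that they contain many representations which do not come from finite dimension.

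\subsection*{Positive representations form connected components}
Let $\calF$ be the space of flags of isotropic subspaces of dimensions $1,\dots,p-1$. A finite tuple in $\calF$ spans a finite dimensional subspace, so it makes sense to ask whether it is $\Theta$-positive. A representation is \emph{positive} if there is an equivariant map $\dg\to\calF$ taking cyclically ordered tuples to $\Theta$-positive tuples. The map is not assumed to have any regularity. A representation is \emph{Anosov} if the ratios of singular values $\sigma_k/\sigma_{k+1}$, for $k\le p-1$, grow exponentially with the word length (Definition~\ref{d.anosov}). Such a representation is faithful and discrete, and its orbit maps are quasi-isometric embeddings.

\begin{thmA}\label{t.A}
Let $p\geq 2$. Every positive representation $\G\to\OO(p,\infty)$ is Anosov. The set of positive representations is open and closed in $\Hom(\G,\OO(p,\infty))$ for the strong operator topology.
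\end{thmA}

The same then holds for the finer topology of the operator norm. The statement remains true for $\PO(p,\infty)$, see Remark~\ref{r.PO}.

\subsection*{Estimates independent of the dimension}
A neighbourhood in the strong topology only constrains the images of finitely many vectors. Accordingly, Theorem~\ref{t.A} has a finitary counterpart, which is of interest already for finite $q$. Fix a finite symmetric generating set $S$ of $\G$. For $\rho:\G\to\OO(p,q)$ let $K_\rho(\g)$ be the upper left $p\times p$ block of $\rho(\g)$, with respect to a basis in which the form is $\mathrm{Id}_p\oplus(-\mathrm{Id}_q)$, and put $\|\rho\|=\max_{s\in S}\|\rho(s)\|$.

\begin{thmA}\label{t.B}
For every $R$ there is a constant $C=C(\G,S,p,R)$ with the following properties. Let $p<q,q'\leq\infty$, and let $\rho:\G\to\OO(p,q)$ be positive with $\|\rho\|\le R$.
\begin{enumerate}
\item For all $\g\in\G$ and $k\leq p-1$ we have $\frac{\sigma_k}{\sigma_{k+1}}(\rho(\g))\geq C^{-1}e^{|\g|/C}$.
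\item A representation $\rho':\G\to\OO(p,q')$ is positive as soon as
\[\|K_{\rho'}(\g)-K_\rho(\g)\|\leq C^{-1}\quad\text{for all }|\g|\leq C.\]
\end{enumerate}
\end{thmA}

Although $\OO(p,\infty)$ is not locally compact, we recover the following finiteness properties.

\begin{cor}\label{c.intro}
The functions $K_\rho$ of the positive representations $\rho:\G\to\OO(p,\infty)$ form a locally compact space under pointwise convergence. Moreover, for every $R$ there are only finitely many mapping classes $[\varphi]\in\mathrm{Out}(\G)$ for which some positive $\rho$ and some conjugate of $\rho\circ\varphi$ both have norm at most $R$.
\end{cor}

\subsection*{Irreducible positive representations}
The direct sum of a finite dimensional positive representation and an orthogonal representation is positive. Theorem~\ref{t.A} allows us to deform such sums arbitrarily far. We call a representation \emph{irreducible} if it has no proper nonzero closed invariant subspace.

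\begin{thmA}\label{t.C}
For every $p\geq2$ and every genus there is a norm continuous family of pairwise non-conjugate irreducible positive representations $\G\to\OO(p,\infty)$, parametrized by $(0,\infty)\times\OO(\ell^2)$.
\end{thmA}

\subsection*{Relation with earlier work}
We use the basic properties of positive tuples established by Guichard--Wienhard \cite{GW}, and the positivity of cross ratios, due to Beyrer--Pozzetti \cite{BP} for limit curves in $\PO(p,q)$ and to Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW} for all positive quadruples. These statements involve finitely many flags, and are recalled in Theorem~\ref{t.facts}.

For finite $q$, the Anosov property was proved by Guichard--Labourie--Wienhard \cite{GLW} and closedness by Beyrer--Pozzetti \cite{BP}. Closedness was extended to all positive structures in \cite{BGLPW}, and to Fuchsian groups and real closed fields by Flamm--Tholozan--Wang--Zhang \cite{FTWZ}. The idea of preventing degeneration by a collar inequality that bounds roots in terms of weights, and the proof of that inequality through hybrid flags, are due to \cite{BP}. Proposition~\ref{p.collar} is a version of it for quadruples.

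The new point here is Theorem~\ref{t.ultra}: for a bounded sequence of representations, in any dimensions, positivity passes both to and from the ultraproduct. This replaces compactness of the flag manifold, and needs neither Zariski closures nor semisimplification. The passage from the ultraproduct uses a form of the avalanche principle of Goldstein--Schlag \cite{GS}, and singular value estimates as in Bochi--Potrie--Sambarino \cite{BPS}.

In infinite dimension the closest results we know are those of \cite{DLP}, who construct geometrically dense maximal representations for $p=2$, and of Xu \cite{Xu}, who proves stability of convex cocompact representations for $p=1$ and deforms them by bending. Our examples also come from bending, in the sense of Johnson--Millson \cite{JM}. We do not address whether $\Hom(\G,\OO(p,\infty))$ has further components consisting of discrete and faithful representations.

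\section{Preliminaries}

The following notation is used in the whole paper. The integer $p\geq2$ is fixed, and the index $k$ ranges over $\{1,\dots,p-1\}$.

\medskip
\noindent{\it Spaces and groups}
\begin{itemize}
\item $V$ is a real Hilbert space, not necessarily separable, with an orthogonal involution $J$ whose fixed space $o$ has dimension $p$. We set $Q(v,w)=\langle v,Jw\rangle$, and $\perp$ refers to $Q$. We assume $\dim V>2p$.
\item $\OO(V)$ is the group of bounded invertible operators preserving $Q$. For $g\in\OO(V)$ we have $g^{-1}=Jg^*J$, and $g^*g-\mathrm{Id}$ has rank at most $2p$. The largest singular values of $g$ are $\sigma_1(g)\geq\dots\geq\sigma_p(g)\geq1$, and $\|g\|=\|g^{-1}\|=\sigma_1(g)$.
\item The block of $g$ from $o$ to $o$ has norm $\frac12(\|g\|+\|g\|^{-1})$. Hence $\|g\|$ is continuous for the strong operator topology. In particular, for separable $V$, this topology on $\OO(V)$ is locally metrizable.
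\end{itemize}

\noindent{\it Flags}
\begin{itemize}
\item $\calF=\calF(V)$ is the set of flags $x=(x^1\subset\dots\subset x^{p-1})$ of isotropic subspaces with $\dim x^k=k$. The distance of two $k$-planes is the norm of the difference of their orthogonal projections. This makes $\calF$ a complete metric space.
\item For $x,y\in\calF$ we put $\tau_k(x,y)=|\det Q(v_i,w_j)|\in[0,1]$, where $(v_i)$ and $(w_j)$ are orthonormal bases of $x^k$ and $y^k$. The flags are \emph{transverse} if $\tau_k(x,y)>0$ for all $k$.
\end{itemize}

\subsection{Cross ratios}
The $k$-th cross ratio of four pairwise transverse flags is
\[\cro_k(a,b,c,d)=\frac{\tau_k(a,c)\,\tau_k(d,b)}{\tau_k(a,b)\,\tau_k(d,c)}.\]
The formula makes sense as soon as $a,d$ are transverse to $b,c$. It is invariant under $\OO(V)$, and satisfies the cocycle identities
\begin{equation}\label{e.cocycle}
\begin{aligned}
\cro_k(a,b,c,d)&=\cro_k(a,b,c,e)\,\cro_k(e,b,c,d),\\
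\cro_k(a,b,c,d)&=\cro_k(a,b,e,d)\,\cro_k(a,e,c,d).
\end{aligned}
\end{equation}

\subsection{Anosov representations}
\begin{defn}\label{d.anosov}
A representation $\rho:\G\to\OO(V)$ is \emph{$C$-Anosov} if
\[\frac{\sigma_k}{\sigma_{k+1}}(\rho(\g))\geq C^{-1}e^{|\g|/C}\quad\text{for all }\g\in\G\text{ and }k\le p-1,\]
and \emph{Anosov} if it is $C$-Anosov for some $C$.
\end{defn}

If $\sigma_k(g)>\sigma_{k+1}(g)$, let $A^k(g)$ be the sum of the eigenspaces of $gg^*$ for its $k$ largest eigenvalues. This is an isotropic $k$-plane. We write $A(g)\in\calF$ for the resulting flag when all these gaps are present.

\begin{lem}[{cf.\ \cite{BPS}}]\label{l.boundary}
If $\rho$ is $C$-Anosov, then $\g\mapsto A(\rho(\g))$, which is defined outside a finite set, extends continuously to $\dg$. The extension $\xi_\rho:\dg\to\calF$ is equivariant. Its modulus of continuity, and the speed of convergence of $A(\rho(\g_i))$ along geodesic rays from the identity, depend only on $C$ and on an upper bound for $\|\rho\|$.
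\end{lem}

\begin{proof}
Whenever the terms are defined, we have
\begin{equation}\label{e.BPS}
d\big(A^k(gh),A^k(g)\big),\ \ d\big(A^k(hg),hA^k(g)\big)\ \leq\ \|h\|^2\,\frac{\sigma_{k+1}}{\sigma_k}(g).
\end{equation}
Indeed a unit vector of $A^k(gh)$ has the form $ghv$ with $\|v\|\le\sigma_k(gh)^{-1}\le\|h\|/\sigma_k(g)$, and for every $w$ the distance from $gw$ to $A^k(g)$ is at most $\sigma_{k+1}(g)\|w\|$. This gives the first estimate, and the second is obtained in the same way.

By the first estimate, $A(\rho(\cdot))$ changes by at most $C\|\rho\|^2e^{-n/C}$ along an edge of the Cayley graph at distance $n$ from the identity. Since $\G$ is hyperbolic, summing along a geodesic from $\g$ to $\g'$ bounds $d(A(\rho(\g)),A(\rho(\g')))$ by a constant times $e^{-(\g|\g')/C}$, where $(\g|\g')$ is the Gromov product. The extension exists because $\calF$ is complete. Equivariance follows from the second estimate.
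\end{proof}

\subsection{Ultraproducts}\label{s.ultra}
Let $\omega$ be a non-principal ultrafilter on $\N$; ``for almost all $n$'' refers to $\omega$. Given infinite dimensional spaces $(V_n,J_n)$ as above, let $V_\omega$ be the Hilbert space of bounded sequences $v_n\in V_n$, modulo those with $\lim_\omega\|v_n\|=0$. The involutions $J_n$ induce an involution of $V_\omega$, whose fixed space again has dimension $p$.

A bounded sequence $g_n\in\OO(V_n)$ defines $g_\omega\in\OO(V_\omega)$. Hence representations $\rho_n$ with $\sup\|\rho_n\|<\infty$ define a representation $\rho_\omega$. Taking orthonormal bases, we see that \emph{every} sequence $x_n\in\calF(V_n)$ has a limit $x_\omega\in\calF(V_\omega)$, and $\tau_k(x_\omega,y_\omega)=\lim_\omega\tau_k(x_n,y_n)$. Since $g_ng_n^*-\mathrm{Id}$ has bounded rank, its spectral decomposition passes to the limit. Thus $\sigma_j(g_\omega)=\lim_\omega\sigma_j(g_n)$ for $j\le p$, and $A^k(g_\omega)$, when defined, is the limit of $A^k(g_n)$.

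If all $V_n$ are equal to $V$, the constant sequences embed $V$ in $V_\omega$, and ordinary limits in $\calF(V)$ are limits in this sense.

\section{$\Theta$-positivity in infinite dimension}

In this section we define positive tuples in $\calF(V)$, and prove two statements about their limits that substitute for compactness of $\calF$.

\subsection{Positive tuples}\label{s.tuples}
We follow the description in \cite[Section 3]{BP} of the positive structure of \cite{GW}. A transverse pair $(a,z)$ determines a decomposition
\begin{equation}\label{e.dec}
V=\langle e_1,\dots,e_{p-1}\rangle\oplus V_0\oplus\langle e_{-1},\dots,e_{-(p-1)}\rangle,
\end{equation}
where $z^k=\langle e_1,\dots,e_k\rangle$, $a^k=\langle e_{-1},\dots,e_{-k}\rangle$, $Q(e_i,e_{-j})=\delta_{ij}$, and $V_0$ is the orthogonal of $a^{p-1}+z^{p-1}$. The lines $\R e_{\pm j}$ are uniquely determined, and $V_0$ is Lorentzian: it has one positive direction.

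Let $U<\OO(V)$ be the group of elements that fix $z$ and act trivially on all $z^k/z^{k-1}$ and on $(z^{p-1})^\perp/z^{p-1}$. It acts simply transitively on the flags transverse to $z$. Put $E_k(s)=\exp N_k(s)\in U$, where
\[
\begin{array}{lll}
N_k(s):\ e_{k+1}\mapsto se_k, & e_{-k}\mapsto-se_{-(k+1)} & (k\le p-2,\ s\in\R),\\[2pt]
N_{p-1}(s):\ w\mapsto Q(s,w)e_{p-1}, & e_{-(p-1)}\mapsto -s & (s,w\in V_0),
\end{array}
\]
and the remaining summands are sent to zero. There are homomorphisms $\alpha_k:U\to\R$ for $k\le p-2$, and $\alpha_{p-1}:U\to V_0$, with $\alpha_k(E_j(s))=\delta_{jk}s$. For a flag $x=ua$ with $u\in U$ we write $\alpha_k(x)=\alpha_k(u)$.

Choose an open half-line $c_k\subset\R$ for each $k\le p-2$, and a component $c_{p-1}$ of $\{s\in V_0\mid Q(s,s)>0\}$. The set $U^{>0}$ consists of all products of $p-1$ factors of the form
\[\prod_{k\text{ odd}}E_k(s_k)\prod_{k\text{ even}}E_k(s_k),\qquad s_k\in c_k.\]
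Since $\alpha_k(U^{>0})\subset c_k$, the $2^{p-1}$ choices of cones give disjoint sets.

\begin{defn}
A tuple $(x_1,\dots,x_N)\in\calF^N$, $N\ge3$, is \emph{positive} if $(a,z)=(x_1,x_N)$ is transverse and, for one choice of cones, there are $u_2,\dots,u_{N-1}\in U^{>0}$ with $x_i=u_2\cdots u_i\,x_1$ for $1<i<N$.
\end{defn}

The next theorem collects the properties of positive tuples that we take from the literature. For (1)--(3) see \cite{GW} and \cite[Sections 3.1 and 3.2]{BP}, and for (4) see \cite{BGLPW}.

\begin{thm}\label{t.facts}
Suppose that $V$ is finite dimensional.
\begin{enumerate}
\item $U^{>0}$ is an open subsemigroup of $U$, and each of its elements determines its parameters $s_k$.
\item Positive tuples are pairwise transverse. Subtuples and dihedral permutations of positive tuples are positive.
\item Positive $N$-tuples form an open and closed subset of the space of pairwise transverse $N$-tuples.
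\item If $(a,b,c,d)$ is positive, then $\cro_k(a,b,c,d)>1$.
\end{enumerate}
\end{thm}

Positivity does not depend on the ambient space. Indeed, suppose that a tuple lies in a closed subspace $W\supset o$ with $\dim W>2p$. If it is positive in $W$, it is clearly positive in $V$. Conversely, if it is positive in $V$, the elements $u_i$ are determined by the flags, so they commute with the involution $\mathrm{Id}_W\oplus(-\mathrm{Id}_{W^\perp})$. By the uniqueness in (1), applied in a finite dimensional subspace, their parameters belong to $W$. It follows that (2), (4) and the semigroup property hold for every $V$.

We will also use the following size estimate. Fix $t_0\in c_{p-1}$, and consider the additive function on $U^{>0}$ given by
\[m(u)=\sum_{k\le p-2}|\alpha_k(u)|+Q(\alpha_{p-1}(u),t_0).\]
On the cone $c_{p-1}$ the norm is bounded by a multiple of $Q(\cdot,t_0)$. Since $u$ is a product of exponentials, there is a constant $B$ such that
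\begin{equation}\label{e.mass}
\|u-\mathrm{Id}\|\le e^{Bm(u)}-1\qquad\text{for all }u\in U^{>0}.
\end{equation}

\subsection{Limits of positive tuples}
\begin{lem}\label{l.limits}
Let $(x_{1,n},\dots,x_{N,n})\in\calF(V_n)^N$ have limit $(x_1,\dots,x_N)\in\calF(V_\omega)^N$.
\begin{enumerate}
\item The limit is positive if and only if it is pairwise transverse and almost all tuples of the sequence are positive.
\item Suppose that $N=7$, that the tuples of the sequence are positive, and that $x_1,x_3,x_4,x_6,x_7$ are pairwise transverse. Then $x_2$ is transverse to $x_5$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum of $o_n$ and of the subspaces $x_{i,n}^{p-1}$ has bounded dimension. So for a fixed finite $q$ there are embeddings $\R^{p,q}\to V_n$, isometric for both forms, whose images contain the $n$-th tuple. Pulling back, we may assume that all flags belong to the compact manifold $\calF(\R^{p,q})$. Then (1) follows from Theorem~\ref{t.facts}(3).

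For (2), apply elements of $\OO(p,q)$ tending to the identity to arrange that $x_{1,n}=x_1$ and $x_{7,n}=x_7$. For almost all $n$ the cones are the same, and $x_{i,n}=u_{2,n}\cdots u_{i,n}x_1$. Since $x_6$ is transverse to $x_7$, the product $u_{2,n}\cdots u_{6,n}$ converges in $U$. By additivity of $m$ and \eqref{e.mass}, every $u_{i,n}$ converges to an element $u_i$ of the closure of $U^{>0}$. As $x_3$ is transverse to $x_4$, the triple $(x_1,u_4x_1,x_7)$ is pairwise transverse, and thus $u_4\in U^{>0}$. An open subsemigroup of a topological group is stable under multiplication by its closure. Hence $u_3u_4u_5\in U^{>0}$, which shows that $x_2$ and $x_5$ are transverse.
\end{proof}

In particular Theorem~\ref{t.facts}(3) holds for every $V$.

\subsection{Positive maps}
\begin{defn}
A map $\xi:\dg\to\calF$ is \emph{positive} if it sends cyclically ordered tuples of distinct points to positive tuples. A representation $\rho:\G\to\OO(V)$ is \emph{positive} if there is a $\rho$-equivariant positive map.
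\end{defn}

It is enough to test quadruples. To see this, fix $a\ne z$ in $\dg$ and one of the arcs from $a$ to $z$, and write $\xi(t)=u_t\,\xi(a)$ for $t$ in this arc. If $t<t'$, positivity of the image of $(a,t,t',z)$ says that $u_t$ and $u_t^{-1}u_{t'}$, and hence also $u_{t'}$, lie in the same one of the $2^{p-1}$ semigroups. That semigroup is therefore independent of $t$ and $t'$.

\begin{lem}\label{l.compact}
Let $\xi$ be a positive map, and $\mathcal K$ a compact set of cyclically ordered $N$-tuples of distinct points. Then the closure of $\xi(\mathcal K)$ in $\calF^N$ is compact and consists of positive tuples.
\end{lem}

\begin{proof}
With the notation above, $t\mapsto m(u_t)$ is increasing, hence bounded on every compact subarc of $(a,z)$. On such a subarc \eqref{e.mass} gives $\|u_t-u_{t'}\|\le B'|m(u_t)-m(u_{t'})|$ for some $B'$. So the image of $\xi$ is totally bounded, and its closure is compact.

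Suppose that $t_n\to t$ and $t'_n\to t'\ne t$, and that $\xi(t_n)$ and $\xi(t_n')$ converge. Choose points $b_i$ such that $(b_1,t,b_3,b_4,t',b_6,b_7)$ is cyclically ordered. Lemma~\ref{l.limits}(2), applied to the images of $(b_1,t_n,b_3,b_4,t_n',b_6,b_7)$, shows that the two limits are transverse. We conclude by Lemma~\ref{l.limits}(1).
\end{proof}

\section{A collar inequality and the Anosov property}

The aim of this section is to bound eigenvalue gaps from below in terms of $\|\rho\|$ alone, and to deduce that positive representations are Anosov.

\subsection{Roots and weights}
Let $(a,x,y,z)$ be a positive quadruple, and use the notation of Section~\ref{s.tuples} for the pair $(a,z)$. Both $\alpha_k(x)$ and $\alpha_k(y)-\alpha_k(x)$ belong to $c_k$. We define
\[\theta_k(a,x,y,z)=\min\{\theta\mid\theta\,\alpha_k(y)-\alpha_k(x)\in\overline{c_k}\}\in(0,1).\]
This number is invariant under $\OO(V)$. For a positive tuple $(a,x,x',y,z)$ the definition gives
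\begin{equation}\label{e.submult}
\theta_k(a,x,y,z)\le\theta_k(a,x,x',z)\,\theta_k(a,x',y,z).
\end{equation}
For $k\le p-2$ we have $\theta_k=\alpha_k(x)/\alpha_k(y)$. For $k=p-1$ write $|s|=Q(s,s)^{1/2}$, put $r=|\alpha_{p-1}(x)|/|\alpha_{p-1}(y)|$, and let $d$ be the distance between $\alpha_{p-1}(x)$ and $\alpha_{p-1}(y)$ in the real hyperbolic space $\mathbb P(c_{p-1})$. In isotropic coordinates on a plane containing these vectors, they are proportional to $(re^d,re^{-d})$ and $(1,1)$, with the same factor. Therefore
\begin{equation}\label{e.lorentz}
\theta_{p-1}=re^d,\qquad\frac{|\alpha_{p-1}(y)-\alpha_{p-1}(x)|^2}{|\alpha_{p-1}(y)|^2}=(1-re^d)(1-re^{-d})\le1-\theta_{p-1}.
\end{equation}

The next inequality and its proof are adapted from \cite[Lemma 5.3 and Propositions 5.9, 5.10]{BP}.

\begin{prop}\label{p.collar}
For every positive quadruple $(a,x,y,z)$ and every $k\le p-1$,
\[\big(1-\theta_k(a,x,y,z)\big)^{-1}\le\cro_k(z,a,x,y).\]
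\end{prop}

\begin{proof}
We may assume that $V$ is finite dimensional. Let $z_0$ be the flag obtained from $z$ by replacing $z^k$ with $z^{k-1}\oplus\R e_{k+1}$ if $k\le p-2$, and with $z^{p-2}\oplus\R e_{-(p-1)}$ if $k=p-1$. The flags $z_s=E_k(s)z_0$ are the hybrid flags of \cite{BP}. We have $uz_s=z_{s+\alpha_k(u)}$ for $u\in U$. Reading off the coefficient of $e_k$, we find for every flag $w$ transverse to $z$ that
\begin{equation}\label{e.hybrid}
\frac{\tau_k(z_s,w)}{\tau_k(z,w)}=c(s)\cdot
\begin{cases}
|s-\alpha_k(w)|&\text{if }k\le p-2,\\
|Q(s-\alpha_k(w),s-\alpha_k(w))|&\text{if }k=p-1,
\end{cases}
\end{equation}
where $c(s)>0$ does not depend on $w$. Take $s=\alpha_k(y)$. By \eqref{e.hybrid} and \eqref{e.lorentz},
\[(1-\theta_k)^{-1}\le\cro_k(z,a,x,z_s).\]

Since $U^{>0}$ is open and has the identity in its closure, there are flags $y'$ arbitrarily close to $y$ such that $(a,x,y',y,z)$ is positive. For $t\geq1$ the flag $z_{ts}$ is transverse to $a$, $x$ and $y'$ by \eqref{e.hybrid}, and it tends to $z$ as $t\to\infty$. By Theorem~\ref{t.facts}(3) the quadruple $(a,x,y',z_s)$ is positive. Hence $\cro_k(z_s,a,x,y')>1$, and \eqref{e.cocycle} gives
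\[\cro_k(z,a,x,z_s)<\cro_k(z,a,x,y').\]
It remains to let $y'$ tend to $y$.
\end{proof}

Suppose that $h\in\OO(V)$ fixes $a$ and $z$. Let $\mu_j(h)$, for $j\le p-1$, be the modulus of its eigenvalue on $e_{-j}$, and let $h_0$ be its restriction to $V_0$. Up to sign, conjugation by $h$ multiplies $\alpha_k$ by $\mu_{k+1}/\mu_k$ if $k\le p-2$, and transforms $\alpha_{p-1}$ by $\mu_{p-1}^{-1}h_0$. So if $(a,hy,y,z)$ is positive, then
\begin{equation}\label{e.gaps}
\theta_k(a,hy,y,z)=\frac{\mu_{k+1}(h)}{\mu_k(h)}\quad(k\le p-2),\qquad
\theta_{p-1}(a,hy,y,z)=\frac{e^{d_y(h)}}{\mu_{p-1}(h)},
\end{equation}
where $d_y(h)$ is the distance by which $h_0$ moves the point $[\alpha_{p-1}(y)]$ of hyperbolic space.

\subsection{Bounds along the boundary map}
When a positive map $\xi$ is given, we write $\cro_k$ and $\theta_k$ also for their pullbacks to $\dg$.

\begin{lem}\label{l.bounds}
For every compact set $\mathcal K$ of quadruples of distinct points of $\dg$ there is an exponent $M$, depending only on $\mathcal K$, $S$ and $p$, with the following property. For every $\rho:\G\to\OO(V)$ and every $\rho$-equivariant positive map, we have $\cro_k\le\|\rho\|^M$ on $\mathcal K$, and $\theta_k\le1-\|\rho\|^{-M}$ on the cyclically ordered quadruples in $\mathcal K$.
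\end{lem}

\begin{proof}
Let $(a,b,c,d)$ be cyclically ordered. The pairs $(\g_-,\g_+)$ of repelling and attracting fixed points are dense in $\dg\times\dg$. So, after passing to a power, we find $\g\in\G$ such that $(a,\g_-,b,c,\g b,\g_+,d)$ is cyclically ordered. The same $\g$ serves for all nearby quadruples. Theorem~\ref{t.facts}(4) and \eqref{e.cocycle} give
\[1<\cro_k(a,b,c,d)<\cro_k(\g_-,b,\g b,\g_+)=(\mu_1\cdots\mu_k)^2(\rho(\g))\le\|\rho\|^{2k|\g|}.\]
The cross ratio of any permutation of $(a,b,c,d)$ is a quotient of two of the numbers $1$, $\cro_k(a,b,c,d)$ and $\cro_k(d,a,b,c)$. The first claim follows by compactness, and the second from Proposition~\ref{p.collar}.
\end{proof}

\subsection{Positive representations are Anosov}
\begin{thm}\label{t.anosov}
A positive representation $\rho:\G\to\OO(V)$ is Anosov, and its boundary map $\xi_\rho$ is positive.
\end{thm}

\begin{proof}
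Let $\xi$ be an equivariant positive map. Realize $\G$ as a cocompact Fuchsian group, and let $\ell_0$ be its smallest translation length. Let $\g\ne1$ have translation length $\ell$. Parametrize one of the arcs from $\g_-$ to $\g_+$ as $t\mapsto y_t$, using orthogonal projection to the axis, so that $\g y_t=y_{t+\ell}$. Put $N=\lfloor\ell/\ell_0\rfloor$ and $\delta=\ell/N\in[\ell_0,2\ell_0]$.

Modulo $\G$, the quadruples $(\g_+,y_{t+\delta},y_t,\g_-)$ lie in a compact set independent of $\g$ and $t$. By Lemma~\ref{l.bounds} and \eqref{e.submult} there is $\theta<1$, independent of $\g$, with
\[\theta_k(\g_+,\g y_0,y_0,\g_-)\le\theta^N.\]
We apply \eqref{e.gaps} to $h=\rho(\g)$ and $(a,y,z)=(\xi(\g_+),\xi(y_0),\xi(\g_-))$. It shows that in the list
\begin{equation}\label{e.list}
\mu_1(h),\ \dots,\ \mu_{p-1}(h),\ e^{d_y(h)}
\end{equation}
each term is at least $\theta^{-N}$ times the next one.

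Consider the Hilbert norm on $V$ for which the lines $\R e_{\pm j}$, the line $\R\alpha_{p-1}(y)$ and its orthogonal in $V_0$ are mutually orthogonal, which agrees with the given norm on the lines $\R e_{\pm j}$, and whose square is $|Q|$ on the last two summands. For this norm, \eqref{e.list} lists the $p$ largest singular values of $h$.

There is a finite set $F\subset\G$ such that every element of $\G$ is a product $\g f$, where $f\in F$ and the axis of $\g$ meets a fixed ball of the hyperbolic plane. For such $\g$ the length $\ell$ is comparable to $|\g|$, and we can choose $y_0$ so that $(\g_+,y_0,\g_-)$ stays in a compact set of triples. The auxiliary norm depends continuously on the positive triple $(a,y,z)$. By Lemma~\ref{l.compact} it is equivalent to the given norm with a constant independent of $\g$. So the singular values of $\rho(\g f)$ agree with \eqref{e.list} up to bounded factors, and $\rho$ is Anosov.

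For every $\g\ne1$, the gaps in \eqref{e.list} imply that $A(\rho(\g)^n)$ converges to $\xi(\g_+)$. Thus the continuous map $\xi_\rho$ agrees with $\xi$ on a dense set, and it is positive by Lemma~\ref{l.compact}.
\end{proof}

\begin{cor}\label{c.summand}
Let $W\subset V$ be a closed $\rho$-invariant subspace that contains $o$ and has dimension greater than $2p$. Then $\rho$ is positive if and only if its restriction to $W$ is positive.
\end{cor}

\begin{proof}
The subspace $W^\perp$ is invariant and negative definite, and it is also the Hilbert orthogonal of $W$. So $\rho$ acts isometrically on it, and all the flags $A(\rho(\g))$ lie in $W$. If $\rho$ is positive, then $\xi_\rho$ is a positive map with values in $\calF(W)$. The converse is clear.
\end{proof}

\section{Higher rank Teichm\"uller theory for $\OO(p,\infty)$}

We deduce Theorems~\ref{t.A} and~\ref{t.B} from the following transfer principle. Adding a trivial summand does not affect positivity or singular values, so from now on all spaces are infinite dimensional.

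\begin{thm}\label{t.ultra}
Let $\rho_n:\G\to\OO(V_n)$ be representations with $\sup\|\rho_n\|<\infty$. Then $\rho_\omega$ is positive if and only if almost all $\rho_n$ are positive. In this case there is $C$ such that almost all $\rho_n$ are $C$-Anosov.
\end{thm}

We treat the two implications separately.

\subsection{Passing to the limit}
\begin{prop}\label{p.closed}
If almost all $\rho_n$ are positive, so is $\rho_\omega$.
\end{prop}

\begin{proof}
Choose equivariant positive maps $\xi_n$, and let $\xi(t)\in\calF(V_\omega)$ be the limit of $\xi_n(t)$. The map $\xi$ is $\rho_\omega$-equivariant. By Lemma~\ref{l.limits}(1) it suffices to show that distinct points have transverse images.

\smallskip
\emph{Step 1: the fixed points of one element.} Let $\g\ne1$, and put $h_n=\rho_n(\g)$, $h=\rho_\omega(\g)$, $a=\xi(\g_+)$ and $z=\xi(\g_-)$. Define $\mu_j(h_n)$ for $j\le p-1$ using the transverse pair $(\xi_n(\g_+),\xi_n(\g_-))$. Let $\log\mu_p(h_n)$ be the translation length of $(h_n)_0$ on hyperbolic space, which is at most $d_y(h_n)$ for every $y$. Set $\mu_j=\lim_\omega\mu_j(h_n)$. By \eqref{e.gaps} and Lemma~\ref{l.bounds}, applied to a single quadruple $(\g_+,\g t,t,\g_-)$, we have
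\begin{equation}\label{e.strict}
\mu_1>\dots>\mu_{p-1}>\mu_p\geq1.
\end{equation}

The element $h$ fixes $a$, so it induces an operator $\bar h$ on the Lorentzian space $(a^{p-1})^\perp/a^{p-1}$. With its quotient norm, this space is the ultraproduct of the corresponding quotients for $\xi_n(\g_+)$, and $\bar h$ is the limit of the operators $\bar h_n$ induced by $h_n$. Each quotient is identified with the $J$-invariant subspace $(a^{p-1}+Ja^{p-1})^\perp$, or its analogue in $V_n$. So its hyperbolic space has a base point $*$, and $d(*,g*)=\log\|g\|$ for every isometry $g$.

By Gromov hyperbolicity there is a universal constant $B_0$ such that an isometry $g$ of a real hyperbolic space, with translation length $\ell(g)$, satisfies $d(*,g^2*)-d(*,g*)\le\ell(g)+B_0$. Applying this to $\bar h_n^i$ and taking the limit in $n$ gives
\[d(*,\bar h^{2i}*)-d(*,\bar h^i*)\le i\log\mu_p+B_0.\]
Dividing by $i$ and letting $i\to\infty$, we obtain $\ell(\bar h)\le\log\mu_p$. Hence the eigenvalues of $\bar h$ have modulus at least $\mu_p^{-1}$.

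Now filter $(a^k)^\perp$ by the invariant subspaces
\[a^1\subset\dots\subset a^{p-1}\subset(a^{p-1})^\perp\subset\dots\subset(a^k)^\perp.\]
On the successive quotients $h$ acts by $\pm\mu_1,\dots,\pm\mu_{p-1}$, by $\bar h$, and by $\pm\mu_j^{-1}$ for $k<j\le p-1$. So every eigenvalue of $h$ on $(a^k)^\perp$ has modulus at least $\mu_{k+1}^{-1}$. On $z^k$ the operator $h$ is triangular, with eigenvalues of modulus at most $\mu_k^{-1}$. By \eqref{e.strict} the invariant subspace $z^k\cap(a^k)^\perp$ is zero. Thus $a$ and $z$ are transverse.

\smallskip
\emph{Step 2: the fixed points of two elements.} Let $\g,\eta\in\G$ have four distinct fixed points. Abbreviate $\tau_k(\xi(t),\xi(t'))$ to $\tau(t,t')$. Lemma~\ref{l.bounds} bounds the cross ratios of these four points uniformly in $n$. So there is $B$ with
\[\tau(\g_+,\g_-)\,\tau(\eta_+,\eta_-)\le B\,\tau(\g_+,\eta_+)\,\tau(\g_-,\eta_-).\]
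The left hand side is positive by Step 1. It follows that any two distinct fixed points of nontrivial elements have transverse images.

\smallskip
\emph{Step 3: arbitrary points.} Given $t\ne t'$, choose fixed points $b_i$ of nontrivial elements such that $(b_1,t,b_3,b_4,t',b_6,b_7)$ is cyclically ordered. By Step 2 and Lemma~\ref{l.limits}(2), the flags $\xi(t)$ and $\xi(t')$ are transverse.
\end{proof}

\subsection{Passing from the limit}
\begin{prop}\label{p.open}
If $\rho_\omega$ is positive, there is $C$ such that almost all $\rho_n$ are $C$-Anosov and positive.
\end{prop}

\begin{proof}
By Theorem~\ref{t.anosov}, $\rho_\omega$ is Anosov and its boundary map $\xi$ is positive. If $|\g\eta|=|\g|+|\eta|$, then $\g^{-1}$ and $\eta$ have Gromov product zero, so such pairs only accumulate at pairs of distinct points of $\dg$. By Lemma~\ref{l.boundary} there is therefore $\kappa\in(0,1)$ such that
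\[\tau_k\big(A(\rho_\omega(\g^{-1})),A(\rho_\omega(\eta))\big)>\kappa\]
whenever $|\g\eta|=|\g|+|\eta|$ and $|\g|,|\eta|$ are large. Put $\varepsilon=\kappa^2/100$. Fix $L$ so large that this inequality holds for $|\g|=|\eta|=L$, and that $\frac{\sigma_{k+1}}{\sigma_k}(\rho_\omega(\g))<\varepsilon$ for $|\g|=L$. These are finitely many strict inequalities. By Section~\ref{s.ultra} they also hold for almost all $\rho_n$. Fix such an $n$, and fix $k$.

Let $\g=\g_1\cdots\g_N$ with $|\g_i|=L$ and $|\g|=NL$. Let $g_i$ be the operator $\wedge^k\rho_n(\g_i)$ divided by its norm. Let $w_i$ and $w_i'$ be unit vectors of $\wedge^kV_n$ representing $A^k(\rho_n(\g_i))$ and $A^k(\rho_n(\g_i^{-1}))$. Since $g^*=Jg^{-1}J$ on $\OO(V_n)$, the singular value decomposition reads
\[g_i=\pm Q(\cdot,w_i')\,w_i+r_i,\qquad\|r_i\|\le\varepsilon,\]
and we have $|Q(w_{i+1},w_i')|\geq\kappa$.

If $v$ is a unit vector within $\kappa/2$ of $\pm w_{i+1}$, then $|Q(v,w_i')|\geq\kappa/2$. Hence $\|g_iv\|\geq\kappa/3$, and $g_iv/\|g_iv\|$ is within $4\varepsilon/\kappa\le\kappa/2$ of $\pm w_i$. Starting from the unit vector that $g_N$ maps to $w_N$, we obtain by induction
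\[\|g_1\cdots g_N\|\geq(\kappa/3)^N.\]
On the other hand $\|\wedge^2(g_1\cdots g_N)\|\le\varepsilon^N$. Therefore
\[\frac{\sigma_{k+1}}{\sigma_k}(\rho_n(\g))=\frac{\|\wedge^2(g_1\cdots g_N)\|}{\|g_1\cdots g_N\|^2}\le\Big(\frac{9\varepsilon}{\kappa^2}\Big)^N\le10^{-N}.\]
Every element of $\G$ is within distance $L$ of such a $\g$. So almost all $\rho_n$ are $C$-Anosov, for a constant $C$ that depends only on $L$ and $\sup\|\rho_n\|$.

By Lemma~\ref{l.boundary} their boundary maps $\xi_n$ are equicontinuous, and $\xi_n(t)$ has limit $\xi(t)$ for each $t$. Consequently the functions $\tau_k(\xi_n(t),\xi_n(t'))$ converge to $\tau_k(\xi(t),\xi(t'))$ along $\omega$, uniformly in $(t,t')$. The group $\G$ acts cocompactly on pairs of distinct points. So for almost all $n$ the map $\xi_n$ sends distinct points to transverse flags.

By Lemma~\ref{l.limits}(1), for almost all $n$ the image under $\xi_n$ of one chosen cyclically ordered quadruple is positive. Quadruples with a given orientation form a connected space. By Theorem~\ref{t.facts}(2) and (3), all cyclically ordered quadruples have positive image, and so $\xi_n$ is positive.
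\end{proof}

This completes the proof of Theorem~\ref{t.ultra}.

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{t.A}]
The first assertion is Theorem~\ref{t.anosov}. Let $\rho_n\to\rho$ strongly in $\Hom(\G,\OO(V))$. The norms $\|\rho_n\|$ are bounded. For every $\omega$, the subspace $V\subset V_\omega$ contains $o$ and is $\rho_\omega$-invariant, and $\rho_\omega$ restricts to $\rho$ on it. By Corollary~\ref{c.summand} and Theorem~\ref{t.ultra}, $\rho$ is positive if and only if $\omega$-almost all $\rho_n$ are. As $\omega$ is arbitrary, for all large $n$ the representation $\rho_n$ is positive exactly when $\rho$ is. Since the topology is locally metrizable, positivity is an open and closed condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
If no constant satisfies (1), there are positive representations $\rho_n$ with $\|\rho_n\|\le R$ that are not $n$-Anosov. This contradicts Theorem~\ref{t.ultra}.

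If no constant satisfies (2), there are positive $\rho_n$ with $\|\rho_n\|\le R$, and non-positive $\rho_n'$, such that $K_{\rho_n}-K_{\rho_n'}\to0$ pointwise. The function $K$ determines the norm of a representation, so $\|\rho_n'\|$ is bounded. By Theorem~\ref{t.ultra}, $\rho_\omega$ is positive and $\rho_\omega'$ is not, while $K_{\rho_\omega}=K_{\rho_\omega'}$.

Let $W$ and $W'$ be the closed spans of the orbits of $o$ in the two ultraproducts. The function $K$ determines $Q$ on the span of the orbit. It also determines the Hilbert norm there, because $\|v\|^2=2\|v_o\|^2-Q(v,v)$, where $v_o$ is the projection of $v$ to $o$. So $W$ and $W'$ are equivariantly isometric for both forms. After adding the same infinite dimensional trivial summand on both sides, this contradicts Corollary~\ref{c.summand}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.intro}]
Let $\rho_n$ be positive with $\|\rho_n\|\le R$. Then $K_{\rho_\omega}$ is a cluster point of the functions $K_{\rho_n}$. It is also the function of the restriction of $\rho_\omega$ to a separable, infinite dimensional, closed invariant subspace containing $o$, and this restriction is positive. So the sublevel sets of the continuous function $K_\rho\mapsto\|\rho\|$ are compact.

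Suppose that $\rho$ and a conjugate of $\rho\circ\varphi$ have norm at most $R$, and let $|\g|_\infty=\lim|\g^n|/n$. By Theorem~\ref{t.B}(1), the logarithm of the spectral radius of $\rho(\varphi(\g))$ is at least $|\varphi(\g)|_\infty/C$. It is also at most $|\g|_\infty\log R$. Only finitely many mapping classes increase all stable lengths by a factor of at most $C\log R$.
\end{proof}

\begin{remark}\label{r.PO}
The arguments above use the operators $\rho(\g)$ only up to sign, except for the definition of $K_\rho$. Hence Theorems~\ref{t.anosov} and~\ref{t.ultra}, Theorem~\ref{t.A} and Theorem~\ref{t.B}(1) hold for representations in $\PO(p,\infty)$, whether or not they lift.
\end{remark}

\section{Irreducible positive representations}

We construct the family of Theorem~\ref{t.C} by bending the sum of a Fuchsian representation and a quasi-regular one. Let $n\geq 2$ be the genus, and write
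\[\G=\big\langle a_1,b_1,\dots,a_n,b_n\ \big|\ [a_1,b_1]=[a_2,b_2]\cdots[a_n,b_n]\big\rangle=\G_1*_{\langle\g\rangle}\G_2,\]
where $\G_1=\langle a_1,b_1\rangle$, $\G_2=\langle a_2,b_2,\dots,a_n,b_n\rangle$ and $\g=[a_1,b_1]$. Sending $(a_2,b_2)$ to $(a_1,b_1)$ and the further generators to $1$ defines a retraction $\G\to\G_1$, which maps $\G_2$ onto $\G_1$.

Through this retraction $\G$ acts orthogonally on the real Hilbert space $H=\ell^2(\G_1/\langle\g\rangle)$. Call this representation $\pi$, and let $f\in H$ be the indicator function of the trivial coset. The subgroup $\langle\g\rangle$ is malnormal in the free group $\G_1$, so it acts freely on the other cosets, with infinitely many orbits. Thus, as a representation of $\langle\g\rangle$,
\begin{equation}\label{e.H}
H=\R f\oplus\big(\ell^2(\Z)\otimes\ell^2\big).
\end{equation}
The vector $f$ is cyclic, and it spans the fixed space of $\g$. Hence for $i=1,2$ every bounded operator commuting with $\pi(\G_i)$ is scalar, and $\pi|_{\G_i}$ is irreducible.

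Let $\iota$ be the composition of a discrete and faithful representation $\G\to\SL(2,\R)$ with the irreducible representation on $W=\R^{p,p-1}$. The subgroups $\G_i$ are Zariski dense in $\SL(2,\R)$, so $\iota|_{\G_i}$ is absolutely irreducible. The element $\iota(\g)$ fixes a vector $e$ with $Q(e,e)=1$, of weight zero. Declare $H$ negative definite, and put
\[V=W\oplus H,\qquad\rho=\iota\oplus\pi.\]
The osculating flags of the Veronese curve in $W$ form a positive map \cite[Example 3.17]{BP}. Therefore $\rho$ is positive.

\begin{lem}\label{l.sub}
For $i=1,2$, the only proper nonzero closed $\rho(\G_i)$-invariant subspaces of $V$ are $W$ and $H$. The centralizer of $\rho(\G_i)$ in $\OO(V)$ is the group $D=\{\pm\mathrm{Id}_W\oplus\pm\mathrm{Id}_H\}$ of order four.
\end{lem}

\begin{proof}
A closed invariant subspace $X$ either contains $H$ or meets it trivially. In the first case it is $H$ or $V$. In the second case it injects into $W$, so its projection to $H$ is finite dimensional and invariant, hence zero, and $X$ is $0$ or $W$. An element of the centralizer therefore preserves $W$ and $H$, and it is scalar on both.
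\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
For $t\geq0$ and $T\in\OO(\ell^2)$ define $c_{t,T}\in\OO(V)$ by
\[e\mapsto(\cosh t)\,e+(\sinh t)\,f,\qquad f\mapsto(\sinh t)\,e+(\cosh t)\,f,\]
by the identity on $W\cap e^\perp$, and by $\mathrm{Id}\otimes T$ on the second summand of \eqref{e.H}. It commutes with $\rho(\g)$. So there is a representation $\rho_{t,T}$ of $\G$ equal to $\rho$ on $\G_1$ and to $c_{t,T}\,\rho\,c_{t,T}^{-1}$ on $\G_2$, and it depends continuously on $(t,T)$ in norm.

The representation $\rho_{0,T}$ is the sum of $\iota$ and an orthogonal representation, so it is positive. By Theorem~\ref{t.A}, $\rho_{t,T}$ is positive for all $t$.

Let $t>0$. By Lemma~\ref{l.sub}, a proper nonzero closed invariant subspace would belong both to $\{W,H\}$ and to $\{c_{t,T}W,c_{t,T}H\}$. These two sets are disjoint, so $\rho_{t,T}$ is irreducible.

Finally suppose that $\rho_{t,T}$ and $\rho_{t',T'}$ are conjugate, with $t,t'>0$. Applying Lemma~\ref{l.sub} first to $\G_1$ and then to $\G_2$, we find $\delta,\delta'\in D$ with $c_{t',T'}=\delta\,c_{t,T}\,\delta'$. Comparing the diagonal entries at $e$ and at $f$ gives $t=t'$ and $\delta\delta'=\mathrm{Id}$. Restricting to the second summand of \eqref{e.H} then gives $T=T'$.
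\end{proof}

\end{document}
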